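\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\capp}{Cap}
\DeclareMathOperator{\vvar}{Var}

\title{Holomorphic Truncation and Carleson Measures\\ for the Dirichlet Space on the Bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Arcozzi, Mozolyako, Perfekt and Sarfatti which describes the Carleson measures for the Dirichlet space on the bidisc by a capacitary condition. The proof uses no tree model and no equilibrium measures. We truncate holomorphic potentials by composing them with a rational function. The chain rule produces a single mixed term, and an integration by parts in one variable controls it. The argument covers measures with mass on the boundary, and also gives the stronger form of the theorem for the radial variation.
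\end{abstract}

\section{Introduction}

\noindent{\bf Notation.} Throughout, $\DD$ is the open unit disc and $\TT$ is the unit circle. Lebesgue measure, normalized to have total mass one, is written $dA$ on $\DD$ and $\DD^2$, and $dm$ on $\TT$ and $\TT^2$. Arcs $J\subseteq\TT$ are closed and have positive length $|J|=m(J)$; the whole circle counts as an arc. We put $\partial_j=\partial/\partial z_j$. The symbols $\lesssim$, $\gtrsim$ and $\approx$ hide absolute constants only.

\bigskip
The measures $\mu$ for which the Hardy space of the disc embeds in $L^2(\mu)$ were found by Carleson \cite{Car} in 1962, and Chang \cite{Chang} later treated bi-harmonic functions on the bidisc. For the Dirichlet space of the disc the answer is due to Stegenga \cite{Ste}. It involves capacity, and rests on the strong capacitary inequality of Maz'ya \cite{Maz} and Adams \cite{Ad}. In 2018 Arcozzi, Mozolyako, Perfekt and Sarfatti \cite{AMPS} extended Stegenga's theorem to the bidisc. They transferred the problem to a product of two dyadic trees, where potentials violate the maximum principle, and showed by a rearrangement argument that large violations occur only on sets of small capacity.

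The discrete part of their proof has since been reworked several times. Capacity was removed from it in \cite{AHMV}. It was streamlined, and extended to product weights and to three trees, in \cite{AMPVZ,MPVZ}. The shortest argument we know is the recent one of Paparizos and Psaromiligkos \cite{PP}, who compare traces of powers of certain matrices and obtain a box criterion on a product of any number of trees. To reach the theorem of \cite{AMPS} from any of these discrete results, one must still pass between the bidisc and the trees, compare the discrete capacity with Bessel capacity, and account for mass on the boundary. These steps take up most of Sections 2 and 5 of \cite{AMPS}. The proof given here stays with holomorphic functions, so it needs neither a discrete embedding theorem nor the transfer.

Let us turn to the statement. The space $\DDD(\DD^2)$ consists of the functions $f(z)=\sum_{p,q\ge0}a_{pq}z_1^pz_2^q$ with
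\[
\|f\|^2:=\sum_{p,q\ge0}(p+1)(q+1)|a_{pq}|^2<\infty .
\]

\begin{theorem}[\cite{AMPS}]\label{t:main}
For a Borel measure $\mu\ge0$ on $\overline\DD^2$, the following two conditions are equivalent.
\begin{itemize}
\item[(I)] For some $C_1<\infty$ and all $f\in\DDD(\DD^2)$,
\[
\sup_{0\le r<1}\int_{\overline\DD^2}|f(rz)|^2\,d\mu(z)\le C_1\|f\|^2 .
\]
\item[(II)] For some $C_2<\infty$, all $n\ge1$ and all arcs $J_1^1,\dots,J_n^1,J_1^2,\dots,J_n^2$,
\[
\mu\Big(\bigcup_{l=1}^n S(J_l^1)\times S(J_l^2)\Big)\le C_2\capp\Big(\bigcup_{l=1}^n J_l^1\times J_l^2\Big).
\]
\end{itemize}
The best constants satisfy $C_1\approx C_2$.
\end{theorem}

In (II), $S(J)=\{\rho\zeta:\ \zeta\in J,\ 1-|J|\le\rho\le1\}$ is the Carleson box over $J$, and $\capp$ is the $(\frac12,\frac12)$-Bessel capacity. That is, with $b(z,\eta)=|z-\eta|^{-1/2}$ and
\[
Bh(z)=\int_{\TT^2}b(z_1,\eta_1)\,b(z_2,\eta_2)\,h(\eta)\,dm(\eta),\qquad z\in\overline\DD^2,
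\]
we have
\[
\capp(E)=\inf\big\{\|h\|_2^2:\ 0\le h\in L^2(\TT^2),\ Bh\ge1\text{ on }E\big\},\qquad E\subseteq\TT^2 .
\]
In \cite{AMPS} the kernel is written with arc distance in place of chordal distance, which changes the capacity by a bounded factor.

Condition (I) is stated as it is interpreted in \cite[Section 2.6]{AMPS}. The introduction of that paper writes the integral as $\int_{r\DD^2}|f|^2d\mu$. For measures on the open bidisc both versions say that $\int|f|^2d\mu\le C_1\|f\|^2$ for all $f$. In general the dilations are needed, so that mass on the boundary is counted.

It is also shown in \cite{AMPS} that $f$ may be replaced by its \emph{radial variation}
\begin{align*}
\vvar f(z)=|f(0,0)|&+\int_0^{z_1}|\partial_1f(\xi_1,0)|\,|d\xi_1|+\int_0^{z_2}|\partial_2f(0,\xi_2)|\,|d\xi_2|\\
&+\int_0^{z_1}\!\!\int_0^{z_2}|\partial_1\partial_2f(\xi_1,\xi_2)|\,|d\xi_2|\,|d\xi_1|,\qquad z\in\overline\DD^2,
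\end{align*}
the integrals being taken along segments. We recover this as well: (I) and (II) are equivalent, with comparable constants, to
\begin{equation}\tag{V}
\int_{\overline\DD^2}(\vvar f)^2\,d\mu\le C_V\|f\|^2,\qquad f\in\DDD(\DD^2).
\end{equation}

Condition (II) easily gives an embedding of weak type, and the difficulty is to improve it to strong type. By duality, this needs to be done only for potentials. Put
\[
k(z,w)=5+\log\frac1{1-z\bar w},\qquad K(z,w)=k(z_1,w_1)\,k(z_2,w_2).
\]
By a \emph{holomorphic potential} we mean a function
\begin{equation}\label{e:pot}
F(z)=\int K(z,w)\,d\nu(w),
\end{equation}
where $\nu\ne0$ is a finite positive measure with compact support in $\DD^2$. For $|z\bar w|<1$ we have $\Re k>4$ and $|\Im k|<\pi/2$. Thus $|\arg k|<\pi/8$, and
\begin{equation}\label{e:sector}
0<|K|\le\sqrt2\,\Re K .
\end{equation}
In particular, $F$ is holomorphic and has positive real part in a neighbourhood of $\overline\DD^2$. The following inequality takes the place of the strong capacitary inequality.

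\begin{theorem}[Truncation inequality]\label{t:trunc}
Let $F$ be a holomorphic potential, and let $F_t=F^2/(t+F)^2$ for $t>0$. Then
\[
\int_0^\infty\|F_t\|^2\,t\,dt\lesssim\|F\|^2 .
\]
\end{theorem}

Since $|F_t|\ge1/4$ wherever $|F|\ge t$, the functions $F_t$ are test functions for the level sets of $F$. When $F_t$ is differentiated, the only term not immediately controlled by $\|F\|$ is $\partial_1F\,\partial_2F/F$. We estimate it by fixing $z_2$ and applying a Hardy inequality in $z_1$, with weight $|\partial_1F/F|^2$, to the function $\partial_2F$.

The ingredients have a history. Smooth truncation is the original method of Maz'ya and Adams \cite{Maz,Ad}. The Hardy inequality with weight $|\nabla u|^2/u^2$, for positive superharmonic $u$, is classical; see \cite{MV} for its use with Newtonian potentials. Holomorphic potentials appear, for example, in \cite{CV}. From \cite{AMPS} we take the use of duality, and the device of adding a constant to the logarithmic kernel to obtain \eqref{e:sector}. The closest relative of our estimate for the mixed term is the small energy majorization on the bitree \cite{AMPVZ,MPVZ,MPVZ2}, in which a product of two one-parameter Hardy sums is estimated with one variable fixed. What we add is the observation that a holomorphic truncation lets these ideas work directly in $\DDD(\DD^2)$, where they reduce to calculus.

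\subsubsection*{Layout of the article}
Section \ref{s:soft} derives Theorem \ref{t:main} and (V) from Theorem \ref{t:trunc}, which is proved in Section \ref{s:trunc}. Section \ref{s:remarks} comments on the scope of the method. Four elementary estimates for the one-variable kernel $b$ are checked in the Appendix, Section \ref{s:app}.

\section{Proof of Theorem \ref{t:main}: the soft part}\label{s:soft}

We use two auxiliary conditions on $\mu$, a weak type embedding and a trace inequality for $B$:
\begin{gather}
\mu\big\{z\in\overline\DD^2:\ |f(rz)|\ge1\big\}\le C_W\|f\|^2,\qquad f\in\DDD(\DD^2),\quad 0\le r<1;\tag{W}\\
\int_{\overline\DD^2}(Bh)^2\,d\mu\le C_B\|h\|_2^2,\qquad 0\le h\in L^2(\TT^2).\tag{B}
\end{gather}
We shall prove
\[
\text{(B)}\Rightarrow\text{(V)}\Rightarrow\text{(I)}\Rightarrow\text{(W)},\qquad
\text{(B)}\Rightarrow\text{(II)}\Rightarrow\text{(W)},\qquad
\text{(W)}\Rightarrow\text{(B)},
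\]
losing at most an absolute factor in the constant at each step. Only the last implication uses Theorem \ref{t:trunc}. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:b}
Let $\eta\in\TT$ and let $J$ be an arc.
\begin{itemize}
\item[(a)] If $z\in\overline\DD$, then $1+\int_0^1|sz-\eta|^{-3/2}\,ds\lesssim b(z,\eta)$.
\item[(b)] If $z\in S(J)$, then $|J|^{-1}\int_Jb(\zeta,\eta)\,dm(\zeta)\lesssim b(z,\eta)$.
\item[(c)] If $z\in S(J)$ and $|J|\le2(1-|z|)$, then $b(z,\eta)\lesssim b(\zeta,\eta)$ for all $\zeta\in J$.
\item[(d)] If $z,w\in\DD$, then $\int_\TT b(z,\zeta)\,b(w,\zeta)\,dm(\zeta)\lesssim|k(z,w)|$.
\end{itemize}
\end{lemma}

\subsection{Majorization by Bessel potentials}

\begin{lemma}\label{l:maj}
For each $f\in\DDD(\DD^2)$ there is $h\ge0$ with $\|h\|_2\approx\|f\|$ such that $|f|\le Bh$ on $\DD^2$ and $\vvar f\lesssim Bh$ on $\overline\DD^2$.
\end{lemma}

\begin{proof}
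The Taylor coefficients of $(1-z)^{-1/2}$ are $c_p=4^{-p}\binom{2p}{p}\approx(p+1)^{-1/2}$. Hence the function $H(\eta)=\sum a_{pq}(c_pc_q)^{-1}\eta_1^p\eta_2^q$ satisfies $\|H\|_2\approx\|f\|$ and
\[
f(z)=\int_{\TT^2}(1-z_1\bar\eta_1)^{-1/2}(1-z_2\bar\eta_2)^{-1/2}H(\eta)\,dm(\eta),\qquad z\in\DD^2 .
\]
With $h=|H|$ this gives $|f|\le Bh$. Differentiating under the integral sign and adding the four terms of $\vvar f$, we get
\[
\vvar f(z)\le\int_{\TT^2}\prod_{j=1}^2\Big(1+\frac12\int_0^1|sz_j-\eta_j|^{-3/2}\,ds\Big)h(\eta)\,dm(\eta),
\]
and Lemma \ref{l:b}(a) applies.
\end{proof}

The lemma shows that (B) implies (V). The fundamental theorem of calculus gives $|f(rz)|\le\vvar f(z)$, so (V) implies (I). By Chebyshev's inequality, (I) implies (W).

\subsection{The capacitary condition}

\noindent\emph{Proof that {\rm(B)} implies {\rm(II)}.} Let $h\ge0$ satisfy $Bh\ge1$ on $\bigcup_lJ_l^1\times J_l^2$. If $z\in S(J_l^1)\times S(J_l^2)$, then Lemma \ref{l:b}(b), used in each variable, gives
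\[
1\le\frac1{|J_l^1||J_l^2|}\int_{J_l^1\times J_l^2}Bh\,dm\lesssim Bh(z).
\]
Therefore $\mu\big(\bigcup_lS(J_l^1)\times S(J_l^2)\big)\lesssim\int(Bh)^2d\mu\le C_B\|h\|_2^2$. Now take the infimum over $h$. \qed

\medskip
\noindent\emph{Proof that {\rm(II)} implies {\rm(W)}.} Fix $f$ and $r$, take $h$ from Lemma \ref{l:maj}, and let $E$ be the set in (W). Given $z\in E$, write $z_j=|z_j|\zeta_j$ with $\zeta_j\in\TT$, and choose a dyadic arc $J^j\ni\zeta_j$ with
\[
1-r|z_j|\le|J^j|\le2(1-r|z_j|),\qquad j=1,2 .
\]
Both $z_j$ and $rz_j$ lie in $S(J^j)$. By Lemma \ref{l:b}(c), applied to the points $rz_j$,
\[
Bh\gtrsim Bh(rz)\ge|f(rz)|\ge1\qquad\text{on }J^1\times J^2 .
\]
Only finitely many rectangles $J^1\times J^2$ arise, because their sides are dyadic arcs of length at least $1-r$. Their union has capacity $\lesssim\|h\|_2^2$, and the corresponding boxes cover $E$. Thus $\mu(E)\lesssim C_2\|f\|^2$. \qed

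\subsection{Duality: from weak type to strong type}

Let $F$ and $\nu$ be as in \eqref{e:pot}, and define the energy $\EE[\nu]=\int F\,d\nu$. We have $k(z,w)=\sum_p\kappa_p(z\bar w)^p$ with $\kappa_0=5$ and $\kappa_p=1/p$ for $p\ge1$, so $(p+1)\kappa_p\le5$. If $\nu_{pq}=\int\bar w_1^p\bar w_2^q\,d\nu$, then $F$ has Taylor coefficients $\kappa_p\kappa_q\nu_{pq}$, and $\EE[\nu]=\sum\kappa_p\kappa_q|\nu_{pq}|^2$. Hence $0<\EE[\nu]<\infty$ and
\begin{equation}\label{e:en1}
\|F\|^2\le25\,\EE[\nu].
\end{equation}
Also, for $h\ge0$, Tonelli's theorem, the Cauchy--Schwarz inequality in $L^2(\TT^2)$, Lemma \ref{l:b}(d) and \eqref{e:sector} give
\begin{equation}\label{e:en2}
\int Bh\,d\nu\lesssim\|h\|_2\Big(\iint|K|\,d\nu\,d\nu\Big)^{1/2}\lesssim\|h\|_2\,\EE[\nu]^{1/2}.
\end{equation}

\medskip
\noindent\emph{Proof that {\rm(W)} implies {\rm(B)}.} Taking $f=1$ in (W) shows that $\mu$ is finite. Fix $0\le h\in L^2(\TT^2)$ and $r<1$, and let $\mu_r$ be the image of $\mu$ under $z\mapsto rz$. Since $Bh$ is bounded on $r\overline\DD^2$, the number $N=\int(Bh)^2d\mu_r$ is finite. We claim that $N\lesssim C_W\|h\|_2^2$, and may assume that $N>0$.

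Let $F$ be the holomorphic potential of $d\nu=Bh\,d\mu_r$. We have $|4F_t|\ge1$ wherever $|F|\ge t$. So (W), Theorem \ref{t:trunc} and \eqref{e:en1} yield
\[
\int|F|^2d\mu_r=2\int_0^\infty\mu_r\{|F|\ge t\}\,t\,dt\le32\,C_W\int_0^\infty\|F_t\|^2\,t\,dt\lesssim C_W\,\EE[\nu].
\]
Consequently
\[
\EE[\nu]^2=\Big(\int F\cdot Bh\,d\mu_r\Big)^2\le N\int|F|^2d\mu_r\lesssim C_WN\,\EE[\nu],
\]
that is, $\EE[\nu]\lesssim C_WN$. Now \eqref{e:en2} gives $N=\int Bh\,d\nu\lesssim\|h\|_2(C_WN)^{1/2}$, which proves the claim. Finally, by two applications of Fatou's lemma,
\[
\int(Bh)^2d\mu\le\liminf_{r\to1}\int\big(Bh(rz)\big)^2d\mu(z)\lesssim C_W\|h\|_2^2 .
\]
This is (B). \qed

\section{The truncation inequality on the bidisc}\label{s:trunc}

It remains to prove Theorem \ref{t:trunc}. For $f$ holomorphic near $\overline\DD^2$, orthogonality of monomials and the identity $(p+1)(q+1)=1+p+q+pq$ give
\begin{equation}\label{e:norm}
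\|f\|^2=\int_{\TT^2}|f|^2dm+\int_{\DD\times\TT}|\partial_1f|^2dA\,dm+\int_{\TT\times\DD}|\partial_2f|^2dm\,dA+\int_{\DD^2}|\partial_1\partial_2f|^2dA .
\end{equation}
The theorem follows from the chain rule and the next estimate.

\begin{lemma}[Mixed term]\label{l:mixed}
Every holomorphic potential $F$ satisfies
\[
\int_{\DD^2}\Big|\frac{\partial_1F\,\partial_2F}{F}\Big|^2dA\le32\,\|F\|^2 .
\]
\end{lemma}

\subsection{Deducing Theorem \ref{t:trunc} from Lemma \ref{l:mixed}}

We have $F_t=\Phi(F/t)$, where
\[
\Phi(w)=\frac{w^2}{(1+w)^2},\qquad w\Phi'(w)=\frac{2w^2}{(1+w)^3},\qquad w^2\Phi''(w)=\frac{(2-4w)w^2}{(1+w)^4}.
\]
If $\Re w>0$, then $|1+w|\ge\max(1,|w|)$. The moduli of these three functions are then at most $1$, $2$ and $6$ times $\min(1,|w|^2)$, respectively. Put $\theta_t=|F|^{-1}\min(1,|F|^2/t^2)$. By the chain rule,
\[
|F_t|\le\theta_t|F|,\qquad|\partial_jF_t|\le2\theta_t|\partial_jF|,\qquad
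|\partial_1\partial_2F_t|\le\theta_t\Big(2|\partial_1\partial_2F|+6\Big|\frac{\partial_1F\,\partial_2F}{F}\Big|\Big).
\]
At every point of $\overline\DD^2$,
\[
\int_0^\infty\theta_t^2\,t\,dt=|F|^{-2}\int_0^{|F|}t\,dt+|F|^2\int_{|F|}^\infty t^{-3}\,dt=1 .
\]
We insert the three bounds in \eqref{e:norm} and integrate in $t$ first. The result is
\[
\int_0^\infty\|F_t\|^2\,t\,dt\le8\|F\|^2+72\int_{\DD^2}\Big|\frac{\partial_1F\,\partial_2F}{F}\Big|^2dA,
\]
and Lemma \ref{l:mixed} finishes the proof. \qed

\subsection{Proof of Lemma \ref{l:mixed}. Fixing one variable}

We use the following form of Hardy's inequality, in which $\partial_n$ is the outward normal derivative.

\begin{lemma}\label{l:hardy}
Let $u$ be positive and harmonic near $\overline\DD$, with $\partial_nu\ge-u$ on $\TT$. Then every $g$ holomorphic near $\overline\DD$ satisfies
\[
\int_\DD|g|^2\frac{|\nabla u|^2}{u^2}\,dA\le4\Big(\int_\DD|g'|^2dA+\int_\TT|g|^2dm\Big).
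\]
\end{lemma}

Let $F$ be given by \eqref{e:pot}, and fix $z_2\in\DD$. Then $F(\cdot,z_2)$ is a one-variable potential of the complex measure $k(z_2,w_2)\,d\nu(w)$, which we split into two positive ones. Write
\[
k(z_2,w_2)=(1+i)\,p_+(w_2)+(1-i)\,p_-(w_2),\qquad p_\pm(w_2)=\tfrac12\big(\Re k(z_2,w_2)\pm\Im k(z_2,w_2)\big).
\]
Since $|\Im k|<\Re k$, we have $0<p_\pm(w_2)\le|k(z_2,w_2)|/\sqrt2$. Accordingly,
\[
F(\cdot,z_2)=(1+i)\,G_++(1-i)\,G_-,\qquad G_\pm(z_1)=\int k(z_1,w_1)\,p_\pm(w_2)\,d\nu(w).
\]
The functions $u_\pm=\Re G_\pm$ are positive and harmonic near $\overline\DD$, and $|\nabla u_\pm|=|G_\pm'|$. By \eqref{e:sector}, $u_\pm\le2^{-1/2}\int|K|\,d\nu\le|F(\cdot,z_2)|$. Therefore
\begin{equation}\label{e:log}
\Big|\frac{\partial_1F}{F}(\cdot,z_2)\Big|^2\le4\Big(\frac{|\nabla u_+|^2}{u_+^2}+\frac{|\nabla u_-|^2}{u_-^2}\Big).
\end{equation}
Next, $\Re\frac{\xi}{1-\xi}>-\frac12$ for $|\xi|<1$, and $\Re k>4$. So for $z_1\in\TT$,
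\[
\partial_nu_\pm(z_1)=\int\Re\Big(\frac{z_1\bar w_1}{1-z_1\bar w_1}\Big)p_\pm(w_2)\,d\nu(w)\ge-\frac12\int p_\pm(w_2)\,d\nu(w)\ge-u_\pm(z_1).
\]
Thus Lemma \ref{l:hardy} applies to $u_+$ and to $u_-$. Taking $g=\partial_2F(\cdot,z_2)$ and using \eqref{e:log}, we obtain
\[
\int_\DD\Big|\frac{\partial_1F\,\partial_2F}{F}\Big|^2dA(z_1)\le32\Big(\int_\DD|\partial_1\partial_2F|^2dA(z_1)+\int_\TT|\partial_2F|^2dm(z_1)\Big).
\]
Integrating over $z_2\in\DD$ turns the two integrals on the right into two of the four terms of $\|F\|^2$ in \eqref{e:norm}. \qed

\subsection{The one-variable argument: Lemma \ref{l:hardy}}

Let $X=\nabla u/u$. As $u$ is harmonic, $\operatorname{div}X=-|X|^2$. Apply the divergence theorem to $|g|^2X$. With our normalization of $dA$ and $dm$ it reads
\[
\int_\DD|g|^2|X|^2dA=\int_\DD\nabla|g|^2\cdot X\,dA-2\int_\TT|g|^2\,\frac{\partial_nu}{u}\,dm .
\]
Here $\nabla|g|^2\cdot X\le2|g||g'||X|\le\frac12|g|^2|X|^2+2|g'|^2$, and $-\partial_nu/u\le1$. Hence
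\[
\frac12\int_\DD|g|^2|X|^2dA\le2\int_\DD|g'|^2dA+2\int_\TT|g|^2dm,
\]
as required. \qed

\section{Concluding remarks}\label{s:remarks}

The failure of the maximum principle on the bidisc does not affect the argument, since we never compare a potential on and off the support of its measure. The proof of Theorem \ref{t:trunc} needs only that $\Re F>0$ and that the measures $|\partial_1F/F|^2\,dA(z_1)$ are Carleson for the Dirichlet space of the disc, uniformly in $z_2$.

The discrete methods give results that we do not reprove, notably the single box criterion of \cite{AMPVZ,MPVZ} and its extension to all dimensions in \cite{PP}. Our proof does use the small number of variables. On $\DD^4$ the chain rule produces the term $\partial_1\partial_2F\cdot\partial_3\partial_4F/F$, in which neither factor is a first derivative, and Lemma \ref{l:hardy} does not apply to it. We do not know whether the analogue of Theorem \ref{t:trunc} holds there.

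\section{Appendix}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:b}]
We use two simple facts. First,
\begin{equation}\label{e:diam}
|z-\zeta|\le(1+2\pi)|J|\le8|J|,\qquad z\in S(J),\quad\zeta\in J .
\end{equation}
Second, $|1-e^{i\tau}|\ge2|\tau|/\pi$ for $|\tau|\le\pi$, so every nonincreasing $\psi\ge0$ satisfies
\begin{equation}\label{e:rearr}
\int_\TT\psi(|\zeta-\eta|)\,dm(\zeta)\le\frac12\int_0^2\psi(s)\,ds,\qquad\eta\in\TT .
\end{equation}

(a) We have $1-s\le|sz-\eta|$, and hence $|z-\eta|\le(1-s)+|sz-\eta|\le2|sz-\eta|$. Thus $3|sz-\eta|\ge(1-s)+|z-\eta|$, and the integral is $\lesssim|z-\eta|^{-1/2}$. Also $1\le\sqrt2\,b(z,\eta)$.

(b) If $|z-\eta|\ge16|J|$, then \eqref{e:diam} gives $|\zeta-\eta|\ge|z-\eta|/2$ for all $\zeta\in J$, which suffices. Otherwise, split the integral according to whether $|\zeta-\eta|$ exceeds $|J|$. By \eqref{e:rearr},
\[
\frac1{|J|}\int_Jb(\zeta,\eta)\,dm(\zeta)\le|J|^{-1/2}+\frac1{2|J|}\int_0^{|J|}s^{-1/2}\,ds=2|J|^{-1/2}\le8\,b(z,\eta).
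\]

(c) By \eqref{e:diam}, $|\zeta-\eta|\le|z-\eta|+16(1-|z|)\le17|z-\eta|$.

(d) Put $\delta=|1-z\bar w|\in(0,2)$. The identity $1-z\bar w=(1-z\bar\zeta)+z(\bar\zeta-\bar w)$ gives $\delta\le|z-\zeta|+|w-\zeta|$ for $\zeta\in\TT$. By symmetry, it is enough to integrate over the set where $|z-\zeta|\le|w-\zeta|$. Let $z^*$ be a point of $\TT$ nearest to $z$, and let $s=|z^*-\zeta|$. On this set $|z-\zeta|\ge s/2$ and $|w-\zeta|\ge\max(s,\delta)/2$. By \eqref{e:rearr}, the integral over it is at most
\[
\int_0^2s^{-1/2}\max(s,\delta)^{-1/2}\,ds=2+\log\frac2\delta\le\Re k(z,w).\qedhere
\]
\end{proof}

\end{document}
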